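\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Optimal Fourier decay and Kolmogorov complexity]{Optimal Fourier decay for images under algorithmically random Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the images of measures and of compact sets under a Martin-L\"of random Brownian path. For a computable $\alpha$-Frostman measure, we show that the Fourier transform of the image is $O(u^{-\alpha}\sqrt{\log u})$ and we find the exact constant. We then remove the computability hypothesis. If the measure has descriptions of length $2^{\kappa n+o(n)}$ at scale $2^{-n}$, then the image of its support has Fourier dimension at least $\min\{1,2\alpha,4(\alpha-\kappa)\}$. This bound is attained for every random path and all $0\le\kappa\le\alpha$. As a consequence, every effectively closed set of positive dimension is mapped onto a Salem set.
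\end{abstract}

\maketitle

\section{Introduction}

\begin{quote}
\emph{Any one who considers arithmetical methods of producing random digits is, of course, in a state of sin.} (John von Neumann, 1951.)
\end{quote}
\medskip

The Fourier transform of an integrable function tends to zero at infinity. In 1916, while working on the uniqueness of trigonometric expansions, Menshov discovered that a measure carried by a Lebesgue null set can behave in the same way. The history is told in \cite{KL}. The size of the set limits the speed of decay: if a compact set of Hausdorff dimension $\gamma<1$ carries a probability measure $\mu$ with $\hat\mu(u)=O(|u|^{-\beta})$, then $\beta\le\gamma/2$. Beurling asked whether this limit can be reached. Salem \cite{Sa} constructed random sets on which every $\beta<\gamma/2$ is possible, and such sets now bear his name.

Kahane found that Brownian motion produces Salem sets. If $\theta$ is a probability measure on $[0,1]$ with $\theta(I)\le C|I|^\alpha$ for all intervals $I$, then almost surely the Fourier transform of its Brownian image is $O(|u|^{-\alpha}\sqrt{\log|u|})$. Hence the image of a fixed compact set of positive dimension is almost surely a Salem set \cite[Chapter 17]{Ka}. The exceptional paths depend on the set. This is unavoidable, since every path maps some compact set onto a copy of the middle-third Cantor set.

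Fouch\'e, Mukeru and Davie \cite{FMD} proved a version of Kahane's theorem for each individual Martin-L\"of random path $\phi$. They showed that if $\theta$ is also computable, then its image $\nu$ under $\phi$ satisfies
\begin{equation}\label{eq:old}
\hat\nu(u)=O(|u|^{-\alpha+\eps})\qquad\text{for every }\eps>0 .
\end{equation}
They deduced that $\phi(E)$ is a Salem set when the dimension of $E$ is witnessed by computable measures. As far as we know, these results have not been improved; \eqref{eq:old} is still the estimate quoted in \cite{FM}. They leave the following questions open.
\begin{quote}
\emph{What is the exact rate of decay? How much computability does the Salem property require?}
\end{quote}

We answer both. Under the hypotheses of \eqref{eq:old} we prove that
\[
\limsup_{u\to\infty}\frac{u^\alpha|\hat\nu(u)|}{\sqrt{\log u}}
=\limsup_{u\to\infty}\,u^\alpha\Big(\iint e^{-u^2|s-t|/2}\,d\theta(s)\,d\theta(t)\Big)^{1/2}.
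\]
Thus Kahane's rate holds for every random path, and his logarithm cannot be reduced. For Lebesgue measure both sides equal $2$.

For the second question, suppose only that the masses which $\theta$ gives to the dyadic intervals of length $2^{-n}$ can be described with $2^{\kappa n+o(n)}$ bits. The measure may now depend on $\phi$. We determine the best decay exponents that can be guaranteed. They are
\[
\alpha-\kappa\quad\text{for $\nu$ itself},\qquad
\min\{\alpha,\,2(\alpha-\kappa)\}\quad\text{for a suitable measure on its support},
\]
the second being optimal in the range of exponents up to $1/2$, which is the range that defines Fourier dimension. So the image measure loses its decay rate as soon as $\kappa>0$, whereas the image of a set of dimension $\alpha$ remains a Salem set as long as
\[
\kappa\le\max\{\alpha/2,\ \alpha-1/4\}.
\]
Beyond this threshold there are counterexamples for every random path. The case $\kappa=0$ already includes all effectively closed sets, even those which carry no computable measure, and the symmetric Cantor sets of all real ratios.

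The estimates for $\nu$ rest on It\^o's formula, which Fraser and Sahlsten \cite{FS} introduced into this subject in their work on the Brownian graph. For sets we build a new measure on $\phi(E)$, one scale at a time. Fourier coefficients are controlled scale by scale in the random Cantor constructions of \cite{LP,SS} as well. The additional step here is a correction of the weights at each scale, which removes the bias caused by the dependence of $\theta$ on $\phi$. For other work on Martin-L\"of random paths see \cite{ABS,Fo1,Fo2,Fo3}. Frostman's lemma and Salem sets are studied from the viewpoint of computability in \cite{Re} and \cite{MV}.

Section 2 contains preliminaries and a version of Frostman's lemma for effectively closed sets. The results are stated in Section 3. Section 4 gives probabilistic estimates, from which the theorems on measures are derived in Section 5. The theorem on sets is proved in Section 6 and its optimality in Section 7. The construction on which Section 6 depends is carried out in Section 8.

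\section{Preliminaries on random paths, dimensions and the complexity of measures}

The letters $C$ and $c$ denote positive constants which may change from line to line, and $\log$ is the natural logarithm.

\subsection{Complex oscillations}
Let $W$ be the Wiener measure on the space $C_0[0,1]$ of continuous functions vanishing at $0$, with the uniform norm. A subset is \emph{effectively open} if it is a computably enumerable union of balls with rational radii and rational polygonal centres. The measure $W$ is computable, which means that the measure of such a set can be computably approximated from below, uniformly in the enumeration \cite{HR}.

A path $\phi$ is \emph{Martin-L\"of random}, or a \emph{complex oscillation}, if $\phi\notin\bigcap_dU_d$ whenever the sets $U_d$ are uniformly effectively open and $W(U_d)\le2^{-d}$. This agrees with the definition by incompressible random walks used in \cite{FMD}; see \cite{AP,Fo1}. By \cite{Fo3}, each complex oscillation has a constant $C_\phi$ such that, for $n\ge1$,
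\begin{equation}\label{eq:mod}
|\phi(s)-\phi(t)|\le h_n:=C_\phi\sqrt n\,2^{-n/2}\qquad\text{whenever }|s-t|\le2^{-n}.
\end{equation}

Write $K(p)$ for the prefix-free Kolmogorov complexity of a finite object $p$. We use the standard facts that $K$ is computably approximable from above, that $\sum_p2^{-K(p)}\le1$, that $K(p,q)\le K(p)+K(q)+O(1)$, and that $K(i)\le\log_2i+O(\log\log i)$ for large integers $i$. Apart from \eqref{eq:mod}, randomness enters only through the following standard consequence of the definition.

\begin{lem}\label{lem:test}
Let $(G_p)$ be a uniformly effectively open family, indexed by finite objects. For every complex oscillation $\phi$ there is $c>0$ such that $\phi\in G_p$ implies $W(G_p)\ge c\,2^{-K(p)}$.
\end{lem}

\begin{proof}
Enumerate $G_p$ as a union of balls $B_1,B_2,\dots$ whose closures lie in $G_p$. The relation $W(\overline B_1\cup\dots\cup\overline B_s)<2^{-k}$ is computably enumerable. Let $G_{p,k}$ be the union of the sets $B_1\cup\dots\cup B_s$ for which it holds. Then $W(G_{p,k})\le2^{-k}$, and $G_{p,k}=G_p$ if $W(G_p)<2^{-k}$. The sets $U_d=\bigcup\{G_{p,k}:k>K(p)+d\}$ are uniformly effectively open, and $W(U_d)\le2^{-d}$. Choose $d$ with $\phi\notin U_d$ and take $c=2^{-d-1}$.
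\end{proof}

Apply the lemma to the sets $\{x:|x(t)-x(s)-q|<2^{-k}\}$, indexed by $k$, with $q$ rational. It shows that
\begin{equation}\label{eq:irr}
\phi(t)-\phi(s)\text{ is irrational for all rational }s\ne t\text{ in }[0,1].
\end{equation}

\subsection{Dimensions and Frostman measures}
We write $\hat\mu(u)=\int e^{iuy}d\mu(y)$, and $\phi_*\theta$ for the image of $\theta$ under $\phi$. Hausdorff measure and dimension are denoted by $H_\alpha$ and $\dim_h$. The \emph{Fourier dimension} $\dim_fF$ of a compact set $F\subset\R$ is the supremum of the $\gamma\in[0,1]$ for which $F$ carries a probability measure with $\hat\mu(u)=O(|u|^{-\gamma/2})$. Always $\dim_fF\le\dim_hF$, and $F$ is a \emph{Salem set} if the two are equal and positive. From \eqref{eq:mod} we get, for every compact $E\subset[0,1]$,
\begin{equation}\label{eq:upper}
\dim_f\phi(E)\le\dim_h\phi(E)\le\min\{1,2\dim_hE\}.
\end{equation}

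Let $\D_n$ be the partition of $[0,1]$ into $2^n$ dyadic intervals, half-open except for the last. For $0<\alpha\le1$, a probability measure $\theta$ on $[0,1]$ is an \emph{$\alpha$-Frostman measure} if $\theta(I)\le C|I|^\alpha$ for all intervals $I$. It is enough to check dyadic intervals. As in \cite{FMD}, $\theta$ is \emph{effective} if $I\mapsto\theta(I)$ is computable on dyadic intervals.

\begin{defi}
For a probability measure $\theta$ on $[0,1]$, let $K_n(\theta)$ be the least complexity of a rational vector $(m_I)_{I\in\D_n}$ with $|m_I-\theta(I)|\le4^{-n}$ for all $I$. The \emph{complexity exponent} of $\theta$ is
\[
\kappa(\theta)=\limsup_{n\to\infty}\frac{\log_2K_n(\theta)}{n}.
\]
We call $\theta$ \emph{tame} if $K_n(\theta)=O(n)$.
\end{defi}

Effective measures are tame, and tame measures have $\kappa(\theta)=0$. If the support of $\theta$ meets only $O(2^{\alpha n})$ members of $\D_n$, then $\kappa(\theta)\le\alpha$ automatically. Here are two uncountable families of tame measures.

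\emph{Digit measures.} Let $(a_n)$ be an unbounded sequence with $a_0=0$ and $a_n-a_{n-1}\in\{0,1\}$. Call $n$ \emph{free} if $a_n>a_{n-1}$. The digit measure of $(a_n)$ is the law of $\sum_{n\text{ free}}b_n2^{-n}$, where the $b_n$ are independent fair bits. It gives equal mass to $2^{a_n}$ members of $\D_n$ and none to the others. These masses are determined by the list of free positions up to $n$, so the measure is tame.

\emph{Cantor measures.} For real $\xi\in(0,1/2)$, the law of $(1-\xi)\sum_{i\ge0}b_i\xi^i$ is the natural measure on the symmetric Cantor set $C_\xi$. It is $\alpha$-Frostman, with $\alpha=\dim_hC_\xi=\log2/\log(1/\xi)$. If we keep only $k$ binary digits of $\xi$ and $k$ terms of the series, each point moves by $O(2^{-k})$, and the mass of each interval changes by $O(2^{-\alpha k})$. Taking $k$ to be a large multiple of $n$ shows that the measure is tame.

A set $E\subset[0,1]$ is \emph{effectively closed} if it is obtained from $[0,1]$ by removing a computable sequence of rational open intervals. Such a set can have positive Lebesgue measure and no computable point. It then carries no effective measure, because one could compute a point of the support by descending through dyadic intervals of positive mass. Nevertheless we have the following.

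\begin{prop}\label{prop:frost}
If $E$ is effectively closed, $\alpha\in(0,1]$ is rational and $H_\alpha(E)>0$, then $E$ carries a tame $\alpha$-Frostman measure.
\end{prop}

\begin{proof}
We combine the proof of Frostman's lemma by flows on trees (see \cite{MP}) with the counting idea of Barzdin \cite{Ba}. Let $E_k$ be what remains after $k$ intervals have been removed, and let $I_0,I_1$ denote the halves of a dyadic interval $I$. For $I\in\D_k$ put $c_k(I)=|I|^\alpha$ if $\overline I$ meets $E_k$, and $c_k(I)=0$ otherwise. For longer dyadic intervals put
\[
c_k(I)=\min\{|I|^\alpha,\ c_k(I_0)+c_k(I_1)\}.
\]
These numbers are uniformly computable. They decrease with $k$ to limits $c(I)$ which satisfy the same recursion. By compactness, $c(I)=0$ if $\overline I$ misses $E$. Each $c_k([0,1])$ has the form $\sum|J|^\alpha$ for a cover of $E$ by closed intervals $J$. Since $H_\alpha(E)>0$, it follows that $c([0,1])>0$.

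Define $F([0,1])=c([0,1])$ and
\[
F(I_0)=\min\{F(I),c(I_0)\},\qquad F(I_1)=\max\{F(I)-c(I_0),0\}.
\]
Then $F(I)=F(I_0)+F(I_1)$, and by induction $F(I)\le c(I)\le|I|^\alpha$. So $\theta(I)=F(I)/c([0,1])$ defines an $\alpha$-Frostman measure carried by $E$.

Let $S$ be the sum of $c(I)$ over $\D_0\cup\dots\cup\D_n$. A rational $r$ with $S<r\le S+8^{-n}$ can be specified with $O(n)$ bits. Given $n$ and $r$, search for $k\ge n$ such that the corresponding sum of the $c_k(I)$ is less than $r$. Then $0\le c_k(I)-c(I)\le8^{-n}$ for all these $I$. The recursion now gives $F$ on $\D_n$ to within $(n+1)8^{-n}$. For large $n$ this determines $\theta$ on $\D_n$ to within $4^{-n}$.
\end{proof}

\section{Main Results}

For a probability measure $\theta$ on $[0,1]$ put
\[
s_n(\theta)=\Big(\sum_{I\in\D_n}\theta(I)^2\Big)^{1/2},\qquad
\sigma_\theta(u)=\Big(\iint e^{-u^2|s-t|/2}d\theta(s)d\theta(t)\Big)^{1/2}.
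\]
Since $|\hat\mu(-u)|=|\hat\mu(u)|$, we consider only positive $u$. Our first estimate makes no assumption on the measure.

\begin{thm}\label{thm:bound}
For every complex oscillation $\phi$ there is a constant $C$ such that, for all probability measures $\theta$ on $[0,1]$ and all $u\ge2$,
\begin{equation}\label{eq:main}
|\widehat{\phi_*\theta}(u)|\le Cu\sum_{n:\,2^n\ge u^2}2^{-n/2}s_n(\theta)\sqrt{n+K_n(\theta)}.
\end{equation}
In particular, if $\theta$ is $\alpha$-Frostman, then $\widehat{\phi_*\theta}(u)=O(u^{-\alpha+\kappa(\theta)+\eps})$ for every $\eps>0$. If $\theta$ is also tame, then $\widehat{\phi_*\theta}(u)=O(u^{-\alpha}\sqrt{\log u})$.
\end{thm}

The next theorem is the exact form of \eqref{eq:old}.

\begin{thm}\label{thm:exact}
If $\phi$ is a complex oscillation and $\theta$ is an effective $\alpha$-Frostman measure, then
\[
\limsup_{u\to\infty}\frac{u^\alpha|\widehat{\phi_*\theta}(u)|}{\sqrt{\log u}}=\Lambda,\qquad\text{where }\Lambda=\limsup_{u\to\infty}u^\alpha\sigma_\theta(u)<\infty .
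\]
\end{thm}

For Lebesgue measure, $\sigma_\theta(u)\sim2/u$ and so $\Lambda=2$. In general $\sigma_\theta(u)^2\ge e^{-1/2}s_n(\theta)^2$ when $2^n\ge u^2$. Hence $\Lambda>0$ whenever the support meets only $O(2^{\alpha n})$ members of $\D_n$, as it does for the Cantor measures.

For sets, one can do better than the image measure allows.

\begin{thm}\label{thm:sets}
Let $\phi$ be a complex oscillation. Let the compact set $E\subset[0,1]$ carry an $\alpha$-Frostman measure $\theta$ with $\kappa(\theta)\le\kappa<\alpha$. Then for every $\beta<\min\{\alpha,2(\alpha-\kappa)\}$, the set $\phi(E)$ carries a probability measure $\mu$ with $\hat\mu(u)=O(u^{-\beta})$. Thus
\[
\dim_f\phi(E)\ge\min\{1,\,2\alpha,\,4(\alpha-\kappa)\}.
\]
Moreover, $\dim_h\phi(E)\ge\min\{1,2\alpha\}$.
\end{thm}

The dependence on $\kappa$ in Theorems \ref{thm:bound} and \ref{thm:sets} is optimal, in the following sense.

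\begin{thm}\label{thm:sharp}
Let $\phi$ be a complex oscillation, $0<\alpha\le1$ and $0\le\kappa\le\alpha$.
\begin{enumerate}
\item[(a)] There is an $\alpha$-Frostman measure $\theta$ with $\kappa(\theta)\le\kappa$ whose support $E$ satisfies $\dim_hE=\alpha$ and $\dim_f\phi(E)=\min\{1,2\alpha,4(\alpha-\kappa)\}$.
\item[(b)] There is an $\alpha$-Frostman measure $\theta$ with $\kappa(\theta)\le\kappa$ such that $u^\beta\widehat{\phi_*\theta}(u)$ is unbounded for every $\beta>\alpha-\kappa$.
\end{enumerate}
\end{thm}

We draw two consequences.

\begin{thm}\label{thm:salem}
Let $\phi$ be a complex oscillation and let $E\subset[0,1]$ be compact, with $\dim_hE=\alpha>0$. Suppose that for every $\alpha'\in(0,\alpha)$ the set $E$ carries an $\alpha'$-Frostman measure $\theta$ with
\[
\kappa(\theta)\le\kappa^*:=\max\{\alpha/2,\ \alpha-1/4\}.
\]
Then $\phi(E)$ is a Salem set of dimension $\min\{1,2\alpha\}$. The hypothesis holds whenever $E$ is effectively closed. For no $\phi$ and no $\alpha$ can $\kappa^*$ be replaced by a larger number.
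\end{thm}

\begin{proof}
We have $4(\alpha-\kappa^*)=\min\{1,2\alpha\}$. Apply Theorem \ref{thm:sets}, let $\alpha'\to\alpha$ and use \eqref{eq:upper}. Effectively closed sets are covered by Proposition \ref{prop:frost}. If $\kappa^*<\kappa<\alpha$, the set in Theorem \ref{thm:sharp}(a) has $\dim_f\phi(E)<\min\{1,2\alpha\}$, while $\dim_h\phi(E)\ge\min\{1,2\alpha\}$ by Theorem \ref{thm:sets}.
\end{proof}

The first assertion below was proved in \cite{FMD} for computable $\gamma$. The second reaches Beurling's exponent with no loss.

\begin{thm}
Let $\phi$ be a complex oscillation and let $\gamma\in(0,1)$ be any real number. Then $\phi(C_\xi)$, with $\xi=4^{-1/\gamma}$, is a Salem set of dimension $\gamma$. There is also a compact set $D_\gamma$, independent of $\phi$, such that $\phi(D_\gamma)$ has Hausdorff dimension $\gamma$ and carries a probability measure $\nu$ with $\hat\nu(u)=O(u^{-\gamma/2})$.
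\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{thm:salem}, since Cantor measures are tame. For the second, let $\theta$ be a digit measure with $a_n=\gamma n/2+\log_2n+O(1)$, and let $D_\gamma$ be its support. Then $\dim_hD_\gamma\le\gamma/2$ and $s_n(\theta)\sqrt n=O(2^{-\gamma n/4})$. So \eqref{eq:main} gives the decay of $\nu=\phi_*\theta$, and \eqref{eq:upper} then gives the dimension.
\end{proof}

\noindent REMARK. The proofs relativise to any oracle, and so they give uniform results for ordinary Brownian motion. Consider a family of measures whose mass vectors on $\D_n$ can be approximated to within $4^{-n}$ from a list of $\exp(2^{\kappa n+o(n)})$ rational vectors. Almost every path is random relative to an oracle for these lists. Hence, almost surely, the conclusion of Theorem \ref{thm:sets} holds for all $\alpha$-Frostman members of the family, with $\alpha>\kappa$, at once.

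\section{Fourier analytical properties of Brownian image measures}

Let $B$ be a standard Brownian motion. If $N=\int_0^1\psi_s\,dB_s$ with $\psi$ real, bounded and adapted, write $\langle N\rangle=\int_0^1\psi_s^2\,ds$ and $\mathcal E(N)=\exp(N-\langle N\rangle/2)$. Define $\langle N,N'\rangle$ by polarisation. Then $\E\,\mathcal E(N)=1$, and consequently
\begin{equation}\label{eq:exp}
P(N\ge y,\ \langle N\rangle\le z)\le e^{-y^2/(2z)}\qquad(y,z>0).
\end{equation}

For a finite signed measure $\rho$ on $[0,1]$ and $u\ge1$ put
\[
X_\rho(u)=\int e^{iuB_t}d\rho(t),\qquad g(s)=g_{\rho,u}(s)=\int_{[s,1]}e^{-u^2(t-s)/2}d\rho(t).
\]
Define $\sigma_\rho$ by the same formula as $\sigma_\theta$. Then $\sigma_\rho(u)^2=\E|X_\rho(u)|^2$, so $\sigma_\rho(u)$ is a seminorm in $\rho$. By It\^o's formula,
\[
e^{iuB_t}=e^{-u^2t/2}+iu\int_0^te^{-u^2(t-s)/2}e^{iuB_s}dB_s .
\]
Integrating against $\rho$ and using the stochastic Fubini theorem, we obtain
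\begin{equation}\label{eq:ito}
X_\rho(u)=g(0)+iu\int_0^1g(s)e^{iuB_s}dB_s,\qquad \sigma_\rho(u)^2=g(0)^2+u^2\|g\|_2^2 .
\end{equation}

\begin{lem}\label{lem:tail}
Let $u\ge1$.
\begin{enumerate}
\item[(a)] $P\big(|X_\rho(u)|>(1+y)\sigma_\rho(u)\big)\le4e^{-y^2/4}$ for all $y\ge0$.
\item[(b)] If $R(s)=\rho([s,1])$, then $\sigma_\rho(u)\le|R(0)|+3u\|R\|_2$.
\item[(c)] If $\theta$ is a probability measure and $2^n\le2u^2$, then $\sigma_\theta(u)\le Cs_n(\theta)$, with $C$ absolute.
\item[(d)] If $0\le\rho(J)\le C|J|^\alpha$ for all intervals $J$, then $0\le g\le C'u^{-2\alpha}$ and $\sigma_\rho(u)\le C'u^{-\alpha}$, where $C'$ depends only on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In \eqref{eq:ito} we have $|g(0)|\le\sigma_\rho(u)$. The real and imaginary parts of the other term have $\langle N\rangle\le\sigma_\rho(u)^2$. Apply \eqref{eq:exp} to them and to their negatives.

(b) By Fubini's theorem, $g(s)=R(s)-\frac{u^2}2\int_s^1e^{-u^2(r-s)/2}R(r)\,dr$. Young's inequality gives $\|g\|_2\le2\|R\|_2$, and the Cauchy--Schwarz inequality gives $|g(0)|\le|R(0)|+\frac u2\|R\|_2$.

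(c) The pairs $(I,J)$ of members of $\D_n$ whose indices differ by a given $k\in\Z$ have $\sum\theta(I)\theta(J)\le s_n(\theta)^2$. On such a pair the kernel is at most $e^{-(|k|-1)/4}$. Sum over $k$.

(d) Cutting the line into intervals of length $u^{-2}$ shows that $\int e^{-u^2|t-s|/2}d\rho(t)=O(u^{-2\alpha})$, uniformly in $s$. Both bounds follow.
\end{proof}

\begin{prop}\label{prop:prob}
Let $\theta$ be an $\alpha$-Frostman measure and $\Lambda=\limsup_{u\to\infty} u^\alpha\sigma_\theta(u)$.
\begin{enumerate}
\item[(a)] If $\lambda>\Lambda$, there is $c>0$ such that $P\big(u^\alpha|X_\theta(u)|>\lambda\sqrt{\log u}\big)\le u^{-1-c}$ for all large $u$.
\item[(b)] If $0<\lambda<\Lambda$, there are $c>0$ and infinitely many powers $U$ of $2$ such that
\[
P\big(u^\alpha|X_\theta(u)|\le\lambda\sqrt{\log u}\ \text{ for all integers }u\in[U,2U]\big)\le U^{-c}.
\]
\end{enumerate}
\end{prop}

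\begin{proof}
Put
\[
f_u=u^{1+\alpha}g_{\theta,u},\qquad \tau(u)=\|f_u\|_2,\qquad M(u)=\int_0^1f_u(s)e^{iuB_s}dB_s .
\]
By \eqref{eq:ito} and Lemma \ref{lem:tail}(d), $\Lambda$ is finite and
\begin{equation}\label{eq:M}
u^\alpha X_\theta(u)=iM(u)+O(u^{-\alpha}),\qquad\tau(u)=u^\alpha\sigma_\theta(u)+O(u^{-\alpha}),
\end{equation}
with deterministic errors. For every interval $J\subset[0,1]$,
\[
\int_Jg_{\theta,u}(s)\,ds=\int_0^\infty e^{-u^2r/2}\theta(J+r)\,dr\le Cu^{-2}|J|^\alpha .
\]
Let $u,v\in[U,2U]$. Since $g_{\theta,v}\le CU^{-2\alpha}$, we get $\int_Jf_uf_v\le C|J|^\alpha$. So Lemma \ref{lem:tail}(a) and (d) apply to the measure $f_uf_v\,ds$. For fixed $\eps>0$, large $U$ and $|w|\ge U^\eps$, they give
\begin{equation}\label{eq:cov}
P\Big(\Big|\int_0^1f_u(s)f_v(s)e^{iwB_s}ds\Big|>U^{-\alpha\eps/2}\Big)\le\exp(-cU^{\alpha\eps}).
\end{equation}

(a) Choose $\Lambda<\lambda_0<\lambda_1<\lambda$ and an integer $q\ge3$ with $\lambda\cos(\pi/q)>\lambda_1$. For large $u$, the event in question implies that $N:=\operatorname{Re}(zM(u))>\lambda_1\sqrt{\log u}$ for some $q$-th root of unity $z$. Now
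\[
\langle N\rangle=\tfrac12\tau(u)^2+\tfrac12\operatorname{Re}\Big(z^2\int_0^1f_u(s)^2e^{2iuB_s}ds\Big).
\]
By \eqref{eq:cov} this is at most $\lambda_0^2/2$, outside an event of probability $\exp(-cu^\alpha)$. By \eqref{eq:exp}, the probability in (a) is at most $q\big(u^{-\lambda_1^2/\lambda_0^2}+\exp(-cu^\alpha)\big)$.

(b) Fix $\eps\in(0,1/10)$ with $(1-\eps)^4\sqrt{1-5\eps}\,\Lambda>\lambda$. There are arbitrarily large $u_*$ with $u_*^\alpha\sigma_\theta(u_*)>(1-\eps)\Lambda$. As $\sigma_\theta$ is non-increasing, $\tau(u)\ge(1-\eps)^3\Lambda$ on $[(1-\eps)u_*,u_*]$ when $u_*$ is large. Hence for infinitely many powers $U$ of $2$ there is a set $S$ of at least $U^{1-2\eps}$ integers in $[U,2U]$, at mutual distances at least $U^\eps$, on which $\tau\ge(1-\eps)^3\Lambda$.

For $u\in S$ put $N_u=\sqrt2\operatorname{Re}M(u)/\tau(u)$. Then $\langle N_u\rangle\le2$ and
\[
\langle N_u,N_v\rangle=\frac1{\tau(u)\tau(v)}\int_0^1f_uf_v\big[\cos((u-v)B_s)+\cos((u+v)B_s)\big]ds .
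\]
By \eqref{eq:cov} there is an event $G$, with $P(G^c)\le\exp(-cU^{\alpha\eps})$, on which
\[
|\langle N_u,N_v\rangle-\delta_{uv}|\le\zeta:=CU^{-\alpha\eps/2}\qquad\text{for all }u,v\in S.
\]
We use a truncated second moment argument. Put $t=\sqrt{2(1-5\eps)\log U}$ and
\[
Y_u=\mathcal E(tN_u)\,\mathbf 1_G\,\mathbf 1\{|N_u-t|\le\eps t\},\qquad Y=\frac1{|S|}\sum_{u\in S}Y_u .
\]

Since $\mathcal E(tN_u)^2\le e^{2t^2}\mathcal E(2tN_u)$, we have $\E[\mathcal E(tN_u)\mathbf 1_{G^c}]\le e^{t^2}P(G^c)^{1/2}$. On the event $G\cap\{\pm(N_u-t)>\eps t\}$,
\[
\frac{\mathcal E(tN_u)}{\mathcal E((1\pm\eps)tN_u)}
=\exp\Big(\mp\eps tN_u+\big(\pm\eps+\tfrac{\eps^2}2\big)t^2\langle N_u\rangle\Big)\le e^{-\eps^2t^2/2+\zeta t^2}.
\]
Both exponentials on the left have mean $1$. It follows that $\E Y_u\ge1-U^{-c}$.

For $u\ne v$ we have $Y_uY_v\le e^{\zeta t^2}\mathcal E(tN_u+tN_v)$, so $\E Y_uY_v\le1+U^{-c}$. Also
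\[
Y_u\le e^{(1+2\eps+\zeta)t^2/2}\le2U^{1-3\eps},
\]
so $\E Y_u^2\le2U^{1-3\eps}$. Therefore
\[
P(Y=0)\le\E(Y-1)^2\le3U^{-c}+2U^{-\eps}.
\]
If $Y>0$, then $N_u\ge(1-\eps)t$ for some $u\in S$, and so $|M(u)|\ge(1-\eps)^4\Lambda\sqrt{(1-5\eps)\log U}$. By \eqref{eq:M} and the choice of $\eps$, this gives $u^\alpha|X_\theta(u)|>\lambda\sqrt{\log u}$ when $U$ is large.
\end{proof}

\section{Proofs of Theorems \ref{thm:bound} and \ref{thm:exact}}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\rho$ range over the signed measures with finitely many rational atoms and rational masses, $v$ over the rationals $\ge1$, and $k$ over the positive integers. The sets
\[
\{x:|\widehat{x_*\rho}(v)|>(1+k)\sigma_\rho(v)\}
\]
are uniformly effectively open and have measure at most $4e^{-k^2/4}$. By Lemma \ref{lem:test}, $\phi$ can lie in such a set only if $k^2\le C(1+K(\rho)+K(v)+\log k)$. Hence
\begin{equation}\label{eq:finite}
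|\widehat{\phi_*\rho}(v)|\le C\sigma_\rho(v)\sqrt{1+K(\rho)+K(v)},
\end{equation}
where $C$ depends only on $\phi$.

Now fix $\theta$ and $u\ge2$, and write $s_n=s_n(\theta)$. Note that $2^{-n/2}\le s_n\le s_{n-1}\le\sqrt2s_n$. Let $n_0$ be least with $2^{n_0}\ge u^2$, and let $v$ be the least multiple of $2^{-n_0}$ with $v\ge u$. Then $K(v)=O(n_0)$ and
\[
|\widehat{\phi_*\theta}(u)-\widehat{\phi_*\theta}(v)|\le2^{-n_0}\|\phi\|_\infty\le s_{n_0}\|\phi\|_\infty .
\]

Let $(m_I)$ realise $K_n(\theta)$, and let $\theta_n$ put mass $m_I$ at the left endpoint of each $I\in\D_n$. The function $R(s)=(\theta-\theta_n)([s,1])$ satisfies $|R(0)|\le2^{-n}$, and $|R|\le\theta(I)+2^{-n}$ on $I$. Lemma \ref{lem:tail}(b) gives $\sigma_{\theta-\theta_n}(v)\le7v2^{-n/2}s_n$. Together with Lemma \ref{lem:tail}(c), this yields
\[
\sigma_{\theta_{n_0}}(v)\le Cs_{n_0},\qquad\sigma_{\theta_n-\theta_{n-1}}(v)\le Cu2^{-n/2}s_n .
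\]
Since $\theta_n\to\theta$ weakly,
\[
\widehat{\phi_*\theta}(v)=\widehat{\phi_*\theta_{n_0}}(v)+\sum_{n>n_0}\int e^{iv\phi}\,d(\theta_n-\theta_{n-1}).
\]
Apply \eqref{eq:finite} to each term, using $K(\theta_n-\theta_{n-1})\le K_n(\theta)+K_{n-1}(\theta)+O(1)$. This proves \eqref{eq:main}.

For an $\alpha$-Frostman measure we have $s_n^2\le C2^{-\alpha n}$. Since $\kappa(\theta)\le1$ always, the last two assertions follow by summing the series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $\nu=\phi_*\theta$. Since $\theta$ is effective, the map $x\mapsto\widehat{x_*\theta}(u)$ is computable, uniformly in rational $u$. The number $\alpha$ need not be computable. For large $u$ we therefore choose a rational $a(u)$ with $|a(u)-\alpha|\le(\log u)^{-2}$ and $K(a(u))=O(\log\log u)$.

Fix a rational $\lambda>\Lambda$ and a positive integer $q$. For $u\in q^{-1}\Z$ with $u\ge 2$, and rational $a$, let
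\[
G_{u,a}=\{x:u^a|\widehat{x_*\theta}(u)|>\lambda\sqrt{\log u}\}.
\]
Since $u^{a(u)-\alpha}\to1$, Proposition \ref{prop:prob}(a) gives $W(G_{u,a(u)})\le u^{-1-c}$ for large $u$. On the other hand, $K(u,a(u))\le\log_2u+O(\log\log u)$. By Lemma \ref{lem:test}, $\phi\notin G_{u,a(u)}$ for large $u$. So the upper limit along $q^{-1}\Z$ is at most $\lambda$.

To pass to real $u$, choose a Schwartz function $\chi$ with $\int\chi(w)e^{iwy}dw=iy$ on the support of $\nu$. Then $\hat\nu'(u)=\int\chi(w)\hat\nu(u+w)\,dw$, so Theorem \ref{thm:bound} gives $|\hat\nu'(u)|\le Cu^{-\alpha}\sqrt{\log u}$ for large $u$. The upper limit over all real $u$ is therefore at most $\lambda+C/q$, with $C$ independent of $q$. Let $q\to\infty$ and $\lambda\to\Lambda$.

For the reverse inequality, suppose that $\Lambda>0$ and fix a rational $\lambda\in(0,\Lambda)$. For $U$ a power of $2$ let
\[
G'_{U,a}=\{x:u^a|\widehat{x_*\theta}(u)|<\lambda\sqrt{\log u}\text{ for all integers }u\in[U,2U]\}.
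\]
By Proposition \ref{prop:prob}(b), $W(G'_{U,a(U)})\le U^{-c}$ for infinitely many $U$. As $K(U,a(U))=O(\log\log U)$, Lemma \ref{lem:test} shows that $\phi$ lies outside infinitely many of these sets. So the upper limit is at least $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:sets}}

Let $L$ be a power of $2$. A \emph{$j$-cell} is an interval $[iL^{-j},(i+1)L^{-j})$ with $i\in\Z$ and $j\ge0$. A \emph{test sequence of order $\gamma$} is a computable sequence of finite sets $\mathcal H_j$ of functions with the following two properties. First, $\log|\mathcal H_j|=O(jL^{\gamma j})$. Second, each $f\in\mathcal H_j$ vanishes outside $[-j,j)$ and takes a constant rational value $f(Q)\in[-1,1]$ on each $(j+1)$-cell $Q$.

\begin{thm}\label{thm:key}
Assume the hypotheses of Theorem \ref{thm:sets}. Let $\gamma\ge0$, and let $\beta$ be rational with
\[
0<\beta<\min\{\alpha-\gamma/2,\ 2(\alpha-\kappa)\}.
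\]
Then $L$ can be chosen so that, for every test sequence of order $\gamma$ and all sufficiently large $j_0$, there are positive measures $\mu_j$, $j\ge j_0$, with these properties:
\begin{enumerate}
\item[(a)] $\mu_j$ has mass between $1/100$ and $3$, and has a density which is constant on $j$-cells;
\item[(b)] $\mu_j$ is carried by $[-\|\phi\|_\infty-1,\|\phi\|_\infty+1]$, and by any given neighbourhood of $\phi(E)$ once $j$ is large;
\item[(c)] $\big|\int f\,d(\mu_{j+1}-\mu_j)\big|\le L^{-\beta j}$ for all $f\in\mathcal H_j$.
\end{enumerate}
\end{thm}

We prove this in Section 8. Here we apply it to two test sequences, always with $j_0\ge\|\phi\|_\infty+3$.

\emph{Fourier decay.} Take $\gamma=0$. We may assume that $\beta$ is rational and positive, and we note that $\beta<1$. Write $z_Q$ for the left endpoint of $Q$. For each $u\in L^{-j}\Z\cap[0,7L^{j+1}]$ put two functions in $\mathcal H_j$. Their values on the $(j+1)$-cells $Q\subset[-j,j)$ are within $L^{-j}$ of $\cos(uz_Q)$ and of $\sin(uz_Q)$ respectively. Consider the sum over $(j+1)$-cells
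\[
\Delta_j(u)=\sum_Q(\mu_{j+1}-\mu_j)(Q)\,e^{iuz_Q}.
\]
By (a) and (c), $|\Delta_j(u)|\le CL^{-\beta j}$ at the chosen frequencies. The function $\Delta_j$ has period $2\pi L^{j+1}$, and by (a) and (b) its derivative is bounded uniformly in $j$. So $|\Delta_j(u)|\le CL^{-\beta j}$ for all real $u$. Since
\[
\hat\mu_{j+1}(u)-\hat\mu_j(u)=\Delta_j(u)\,L^{j+1}\int_0^{L^{-j-1}}e^{iuy}dy,
\]
we obtain, for $u\ge1$ and all $k\ge j_0$,
\[
|\hat\mu_k(u)|\le\frac{6L^{j_0}}u+C\sum_{j\ge j_0}L^{-\beta j}\min\Big\{1,\frac{2L^{j+1}}u\Big\}\le Cu^{-\beta}.
\]
Any weak limit point of $(\mu_k)$ satisfies the same bound. By (a) and (b), it is non-zero and is carried by $\phi(E)$. It remains only to normalise it.

\emph{Hausdorff dimension.} Fix a rational $\gamma$ with $0<\gamma<\min\{1,2\alpha\}$, and any $\beta$ allowed in Theorem \ref{thm:key}. Put $k_j=\lceil L^{\gamma(j+1)}\rceil$. Let $\mathcal H_j$ consist of the indicators of all unions of at most $k_j$ cells in $[-j,j)$, each of length at least $L^{-j-1}$. This is a test sequence of order $\gamma$. Take $j_0$ so large that also $\sum_{j\ge j_0}L^{-\beta j}\le1/400$.

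Suppose that $H_\gamma(\phi(E))=0$. For each $\eta\in(0,1)$, some neighbourhood of $\phi(E)$ then lies in a finite disjoint union $F\subset[-j_0,j_0)$ of cells $Q$ with $\sum|Q|^\gamma<\eta$.

Given $j\ge j_0$, let $F'$ be the union of those cells of $F$ which have length at least $L^{-j-1}$, and let $F''=F\setminus F'$. Then $\mathbf 1_{F'}\in\mathcal H_j$, and $F''$ has Lebesgue measure at most $L^{-(1-\gamma)(j+1)}$. For a $(j+1)$-cell $Q$, let $f(Q)$ be the proportion of $Q$ covered by $F''$. Then $0\le f\le1$ and $\sum_Qf(Q)\le k_j$. The polytope defined by these inequalities has only $0$--$1$ vertices, so $f$ is a convex combination of members of $\mathcal H_j$. By (a), $\int f\,d(\mu_{j+1}-\mu_j)=(\mu_{j+1}-\mu_j)(F'')$. Hence (c) gives $|\mu_{j+1}(F)-\mu_j(F)|\le2L^{-\beta j}$.

For large $k$ the measure $\mu_k$ is carried by $F$, and therefore
\[
\frac1{100}\le\mu_k(F)\le\mu_{j_0}(F)+\frac1{200}\le3L^{j_0}\eta+\frac1{200}.
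\]
This is false for small $\eta$. So $\dim_h\phi(E)\ge\gamma$. \qed

\section{Proof of Theorem \ref{thm:sharp}}

Let $\theta_0$ be the digit measure with $a_n=\lfloor\alpha n\rfloor$. It is tame and $\alpha$-Frostman, and its support has dimension $\alpha$. Let $\A_n$ be the set of the $2^{a_n}$ members of $\D_n$ which have positive mass. In both parts we construct a probability measure $\theta\le2\theta_0$, which is then $\alpha$-Frostman and has a support of dimension $\alpha$.

\begin{proof}[Proof of (a)]
We delete a few intervals at each scale so as to create periodic gaps in the image. That such gaps obstruct Fourier decay is the idea behind Rajchman's $H$-sets \cite{KL}; see also \cite{EPS}. Put
\[
A_k=((k+1)!)^2\quad(k\ge0),\qquad \eta_k=\frac{2^{-(\alpha-\kappa)k^2-k-3}}{A_k},\quad P_k=\frac{h_{k^2}}{\eta_k}\quad(k\ge1),
\]
with $h_n$ as in \eqref{eq:mod}. For $I\in\A_{k^2}$, the interval $\phi(\overline I)$ meets $y+P_k\Z+[-h_{k^2},h_{k^2}]$ for a proportion at most $3\eta_k$ of the $y\in[0,P_k)$. By averaging, we can choose
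\[
\Gamma_k=y_k+P_k\Z+[-h_{k^2},h_{k^2}]
\]
so that the union $R_k$ of the $I\in\A_{k^2}$ with $\phi(\overline I)\cap\Gamma_k\ne\emptyset$ has $\theta_0(R_k)\le3\eta_k$. Put $R_0=\emptyset$.

We must remove the $R_k$ without making the masses at coarser scales hard to describe. For $I\in\A_{k^2}$ let
\[
b(I)=\sum_{l\ge k}A_l\,\frac{\theta_0(R_l\cap I)}{\theta_0(I)}.
\]
Call $I$ \emph{bad} if $b(I)\ge A_k$, and \emph{good} otherwise. The intervals which make up $R_k$ are bad. The average of $b$ over $\A_{k^2}$ is less than $2^{-(\alpha-\kappa)k^2}$. So $[0,1]$ is good, and at most $2^{\kappa k^2}$ members of $\A_{k^2}$ are bad. If $I\in\A_{k^2}$ is good, the average of $b$ over its subintervals in $\A_{(k+1)^2}$ is less than $A_k$. The proportion of these which are bad is therefore less than $A_k/A_{k+1}=(k+2)^{-2}$.

Give $[0,1]$ mass $1$. Recursively, share the mass of each $I\in\A_{k^2}$ equally among its good subintervals in $\A_{(k+1)^2}$. Since $\prod_{k\ge0}(1-(k+2)^{-2})=1/2$, this defines a probability measure $\theta\le2\theta_0$. Its support $E$ satisfies $\phi(E)\cap\Gamma_k=\emptyset$ for all $k\ge 1$.

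If $(k-1)^2<n\le k^2$, the masses on $\D_n$ can be computed from the free positions up to $k^2$ and the lists of bad intervals in $\A_{l^2}$ for $l\le k$. So $K_n(\theta)=O(k^32^{\kappa k^2})$, and $\kappa(\theta)\le\kappa$.

Suppose now that a probability measure $\mu$ on $\phi(E)$ satisfies $|\hat\mu(u)|\le C|u|^{-\beta}$ for all $u\ne0$, where $0<\beta\le1/2$. Drop the indices from $h_{k^2}$, $\eta_k$ and $P_k$. Let $\psi$ be the $P$-periodic extension of the function $y\mapsto\max\{0,1-|y-y_k|/h\}$. Its mean is $\eta$, and its $m$-th Fourier coefficient has modulus at most $\eta\min\{1,(m\eta)^{-2}\}$. Since $\int\psi\,d\mu=0$,
\[
1\le\sum_{m\ne0}\min\{1,(m\eta)^{-2}\}\,|\hat\mu(2\pi m/P)|\le CP^\beta\eta^{\beta-1}=\frac{Ch^\beta}{\eta}.
\]
Here $h=2^{-k^2/2+o(k^2)}$ and $\eta=2^{-(\alpha-\kappa)k^2+o(k^2)}$. Letting $k\to\infty$ gives $\beta\le2(\alpha-\kappa)$. With \eqref{eq:upper}, this proves that $\dim_f\phi(E)\le\min\{1,2\alpha,4(\alpha-\kappa)\}$. The reverse inequality is trivial if $\kappa=\alpha$, and otherwise follows from Theorem \ref{thm:sets}.
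\end{proof}

\begin{proof}[Proof of (b)]
Regard the free binary digits as independent signs $r_1,r_2,\dots$ under $\theta_0$. All norms and integrals below are taken with respect to $\theta_0$. Put $u_k=1/(2h_{k^2})$ and $f=e^{iu_k\phi}$.

By \eqref{eq:mod}, the conditional expectation of $f$ given the first $a_{k^2}$ signs has modulus at least $1/2$. By Theorem \ref{thm:bound}, $\int f\to0$ as $k\to\infty$. So for all $k\ge k_0$, where $k_0\ge1$ is large, one of the martingale differences $r_i\,d(r_1,\dots,r_{i-1})$ of $f$, with $i=i_k\le a_{k^2}$, has $\|d\|_2^2\ge1/(8k^2)$. Let $d'$ be the real or the imaginary part of $d$, chosen so that $\|d'\|_2^2\ge1/(16k^2)$. Note that $|d'|\le1$.

Put $l=\lfloor(i-1)\kappa/\alpha\rfloor$ and $m=i-1-l$, so that $m\le(\alpha-\kappa)k^2+1$. For each of the $2^l$ values of $(r_1,\dots,r_l)$, expand $d'$ in the $2^m$ Walsh functions of $r_{l+1},\dots,r_{i-1}$. By Parseval's identity, one of them, taken with a suitable sign, has inner product with $d'$ at least $2^{-m/2}$ times the conditional $L^2$ norm of $d'$. That norm is at most $1$, and so is at least its own square. Piece these signed Walsh functions together and multiply by $r_i$. We obtain a function $\psi_k$ with values $\pm1$ and
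\begin{equation}\label{eq:walsh}
\Big|\int\psi_ke^{iu_k\phi}\Big|\ge2^{-m/2}\|d'\|_2^2\ge\frac{2^{-(\alpha-\kappa)k^2/2}}{32k^2}.
\end{equation}

For signs $e_k$, consider the probability measure
\[
\theta=\Big(1+\sum_{k\ge k_0}e_k2^{-k}\psi_k\Big)\theta_0\le2\theta_0 .
\]
The terms with $k>2n$ change the masses on $\D_n$ by at most $4^{-n}$. The terms with $i_k>a_n$ do not change them at all. Each remaining $\psi_k$ has $l\le\kappa n$, and so can be described with $O(n2^{\kappa n})$ bits. Hence $\kappa(\theta)\le\kappa$ for every choice of the signs.

Choose the $e_k$ independently at random. Whatever the other signs are, at least one of the two values of $e_k$ makes $|\widehat{\phi_*\theta}(u_k)|\ge2^{-k}|\int\psi_ke^{iu_k\phi}|$. So this inequality has probability at least $1/2$ for each $k$. By Fatou's lemma, some choice of signs makes it true for infinitely many $k$. Since $u_k=2^{k^2/2+o(k^2)}$, the result follows from \eqref{eq:walsh}.
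\end{proof}

\section{Proof of Theorem \ref{thm:key}}

We begin with a lemma on independent random vectors. At confidence level $1-e^{-s}$, a sum of $N$ bounded vectors may deviate from its mean by about $\sqrt{sN}$. If the summands can be reweighted after they have been seen, the dependence on $s$ improves to a term of order $s$. This is what turns the exponent $\alpha-\kappa$ into $2(\alpha-\kappa)$. Reweighting of samples is a familiar device in robust statistics \cite{SCV}, and the symmetrisation below is the one used for offset Rademacher processes in \cite{LRS}.

\begin{lem}\label{lem:weights}
Let $V_1,\dots,V_N$ be independent random vectors in $\R^D$ with $\|V_i\|_\infty\le b_i\le b$, where $b>0$. Put $R=\big(2\log(2D)\sum_ib_i^2\big)^{1/2}$ and
\[
Z=\min_{\lambda\in[0,3]^N}\Big\|\sum_i\lambda_iV_i-\sum_i\E V_i\Big\|_\infty .
\]
Then $P(Z>8R+16bs)\le2e^{-s}$ for all $s>0$.
\end{lem}

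\begin{proof}
Let $e=(e_i)$ be uniformly distributed on $\{-1,1\}^N$. We use three standard facts.
\begin{enumerate}
\item[(i)] For bounded $T\subset\R^N$, $\E\sup_{t\in T}\sum_ie_i\max\{t_i,0\}\le\E\sup_{t\in T}\sum_ie_it_i$. This is the contraction principle \cite[Theorem 11.6]{BLM}.
\item[(ii)] For fixed $v_i\in\R^D$ with $\|v_i\|_\infty\le b_i$, $\E\|\sum_ie_iv_i\|_\infty\le R$ \cite[Section 2.5]{BLM}.
\item[(iii)] If $S\subset\{-1,1\}^N$ is non-empty and $d(e)$ is the Euclidean distance from $e$ to the convex hull of $S$, then $\E\exp(d(e)^2/8)\le1/P(S)$. This is Talagrand's inequality \cite[Theorem 1.3]{LT}.
\end{enumerate}

Let $f$ range over the unit ball of $\ell^1$ in $\R^D$, and put $y_i(f)=\max\{f\cdot V_i,0\}\in[0,b]$. By the minimax theorem,
\[
Z=\max_f\sum_i\big(\E (f\cdot V_i)-3y_i(f)\big)\le\max_f\sum_i\big(\E y_i(f)-3y_i(f)\big).
\]
Define $y_i'$ in the same way from independent copies $V_i'$, and put $t=1/(16b)$. By Jensen's inequality,
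\[
\E\exp(tZ)\le\E\exp\Big(t\max_f\sum_i(y_i'(f)-3y_i(f))\Big).
\]
Exchange $V_i$ and $V_i'$ whenever $e_i=-1$. This preserves the joint law, and it turns the $i$-th summand into $(2e_i-1)y_i'+(-2e_i-1)y_i$. By convexity of the exponential and symmetry,
\begin{equation}\label{eq:sym}
\E\exp(tZ)\le\E\exp\Big(2t\max_f\sum_i(2e_i-1)y_i(f)\Big).
\end{equation}

Condition on the $V_i$. The function $H(e)=\max_f\sum_ie_iy_i(f)$ is convex and non-negative, and its mean is at most $R$ by (i) and (ii). So $S=\{H\le2R\}$ has probability at least $1/2$, and $H\le2R$ on the convex hull of $S$. For every $f$ it follows that
\[
\sum_ie_iy_i\le2R+d(e)\Big(\sum_iy_i^2\Big)^{1/2}\le2R+d(e)\Big(b\sum_iy_i\Big)^{1/2}.
\]
Hence $\sum_i(2e_i-1)y_i\le4R+b\,d(e)^2$. By \eqref{eq:sym} and (iii), $\E\exp(tZ)\le2\exp(8tR)$. Markov's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:bridge}
There is an absolute constant $c_0>0$ with the following property. Let $Y$ be a Brownian bridge on $[0,3]$ from $y_0\in[0,1)$ to $y_1$, where $|y_1-y_0|<1$. Let $L\ge32$, let $\frac12\le s<s'=s+3L^{-2}\le\frac52$, and let $Q\subset[0,1)$ be an interval of length $1/L$. Then
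\[
P\big(Y_s\in Q,\ |Y_{s'}-Y_s|<1/L\big)\ge c_0/L .
\]
\end{lem}

\begin{proof}
The variable $Y_s$ is normal, with mean in $(-1,2)$ and variance in $[5/12,3/4]$. So its density on $[0,1)$ is bounded below by an absolute constant. Given $Y_s=y\in Q$, the increment is normal with variance at most $3L^{-2}$. Its mean is $3L^{-2}(y_1-y)/(3-s)$, which has modulus at most $12L^{-2}\le1/(2L)$. So the conditional probability that the increment has modulus less than $1/L$ is also bounded below by an absolute constant.
\end{proof}

We now prove Theorem \ref{thm:key}. Choose $\kappa<\kappa'<\alpha'<\alpha$ with
\begin{equation}\label{eq:par}
\beta<\min\{\alpha'-\gamma/2,\ 2(\alpha'-\kappa')\}.
\end{equation}
Put $A=\lceil3/c_0\rceil$, and choose $L=2^\ell\ge32$ with $L^{2(\alpha-\alpha')}\ge24A$. Fix a test sequence, and adjoin the constant function $1$ to each $\mathcal H_j$. The integer $j_0$ will be large; in particular $\sum_{j\ge j_0}L^{-\beta j}\le1/400$. No constant below depends on $j$ or $j_0$.

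\medskip\noindent\emph{Step 1: a tree of separated time intervals.}
The members of $\D_{2\ell j}$, which have length $L^{-2j}$, form \emph{generation $j$}. Let $m^j=(m_I)$ realise $K_{2\ell j}(\theta)$, so that $|m_I-\theta(I)|\le L^{-4j}$. Call $I$ \emph{heavy} if $m_I\ge L^{-3j}$. A heavy interval has $m_I/2\le\theta(I)\le2m_I$, and any other has $\theta(I)\le2L^{-3j}$. The \emph{window} of $I$ is the closed interval $[a_I,b_I]$ with the same centre as $I$ and three times its length.

Divide each generation into three classes according to the index of the interval modulo $3$. Windows from one class have disjoint interiors. To \emph{thin} a family of heavy intervals will mean to keep only its part in the first class for which $\sum m_I$ is largest.

For large $j_0$, the heavy intervals of generation $j_0$ with windows in $(0,1]$ have total $\theta$-mass at least $1/2$. Thin this family to get $T_{j_0}$. Then $1/12\le\sum_{I\in T_{j_0}}m_I\le2$.

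Let $I\in T_j$. Its subintervals of generation $j+1$ which are not heavy have total $\theta$-mass at most $2L^{-3j-1}\le m_I/4$. So the heavy ones have total $\theta$-mass at least $m_I/4$. Thin them, and call the survivors the \emph{children} of $I$. The sum of $m_J$ over the children is at least $m_I/24$. Let $p_J$ be $m_J$ divided by this sum, so that
\begin{equation}\label{eq:p}
\sum_{J\text{ child of }I}p_J=1,\qquad p_J\le24\,m_J/m_I .
\end{equation}
Let $T_{j+1}$ consist of the children of all members of $T_j$. The window of a child lies in that of its parent, at distance at least $\frac12L^{-2j}$ from the endpoints. By induction, the windows of $T_j$ have disjoint interiors.

\medskip\noindent\emph{Step 2: the weights.}
Let $x$ be any path. For $I\in T_j$, let $Q_I$ be the $j$-cell containing $x(a_I)$. Call $I$ \emph{calm} if $|x(b_I)-x(a_I)|<L^{-j}$. Call a child $J$ of $I$ \emph{admissible} if $J$ is calm and $Q_J\subset Q_I$. We try to define weights $w_I\ge0$, and we let $\mu_j$ have the density
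\[
L^j\sum_{I\in T_j}w_I\mathbf 1_{Q_I}.
\]

For $I\in T_{j_0}$, put $w_I=m_I$ if $I$ is calm and $w_I=0$ otherwise. The construction \emph{fails at $j_0$} if $\sum w_I<1/72$. Once the weights on $T_j$ have been defined, we look for weights on $T_{j+1}$ with these properties:
\begin{enumerate}
\item[(W1)] for each child $J$ of $I$, we have $w_J\in L^{-4j}\Z$ and $0\le w_J\le Ap_Jw_I$, and $w_J=0$ unless $J$ is admissible;
\item[(W2)] $\big|\int f\,d(\mu_{j+1}-\mu_j)\big|\le L^{-\beta j}$ for all $f\in\mathcal H_j$.
\end{enumerate}
This is a finite and decidable search. We take the lexicographically first solution. If there is none, the construction \emph{fails at $j+1$} and stops.

As long as it has not failed, (W2) with $f=1$ keeps the mass of $\mu_j$ between $1/100$ and $3$. Also, by (W1) and \eqref{eq:p},
\begin{equation}\label{eq:w}
w_I\le(24A)^{j-j_0}m_I\le CL^{-2\alpha'j}\qquad(I\in T_j).
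\end{equation}

\medskip\noindent\emph{Step 3: failure is very unlikely.}
Take $x=B$. We claim that for large $j_0$ and all $j\ge j_0$,
\begin{equation}\label{eq:fail}
P(\text{the construction fails at }j)\le2\exp\big(-L^{2\kappa'(j-1)}\big).
\end{equation}

The members of $T_{j_0}$ are calm independently of one another. Each is calm with the probability that a centred normal variable of variance $3$ lies in $(-1,1)$, which exceeds $1/3$. So $\sum w_I$ has mean at least $1/36$. Since $\sum m_I^2\le CL^{-2\alpha j_0}$, Hoeffding's inequality bounds the probability of failure at $j_0$ by $\exp(-cL^{2\alpha j_0})$. This is enough, because $\kappa'<\alpha$.

For the step from $j$ to $j+1$, condition on the values of $B$ at the endpoints of all windows of $T_{j_0},\dots,T_j$. These values determine the construction up to generation $j$, and we may assume that it has not failed. None of these endpoints is interior to a window of $T_j$. So, conditionally, the restrictions of $B$ to the windows of $T_j$ are independent Brownian bridges.

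Let $I\in T_j$ have $w_I>0$, so that $I$ is calm. For a child $J$ of $I$ and a $(j+1)$-cell $Q\subset Q_I$, let $q(J,Q)$ be the conditional probability that $J$ is calm and $Q_J=Q$. By scaling and Lemma \ref{lem:bridge}, $q(J,Q)\ge c_0/L$. Put
\[
V_I=\sum_{J\text{ admissible child of }I}\frac{p_Jw_I}{L\,q(J,Q_J)}\,\big(f(Q_J)\big)_{f\in\mathcal H_j}.
\]
These vectors are conditionally independent, and $\|V_I\|_\infty\le w_I/c_0$. The $f$-coordinate of $V_I$ has conditional mean $w_IL^{-1}\sum_{Q\subset Q_I}f(Q)$. Hence the $f$-coordinate of $\sum_IV_I$ has conditional mean $\int f\,d\mu_j$.

Apply Lemma \ref{lem:weights} with $s=L^{2\kappa'j}$. By \eqref{eq:w} and $\sum w_I\le3$, we may take $b\le CL^{-2\alpha'j}$ and $R\le C\sqrt j\,L^{(\gamma/2-\alpha')j}$. So, outside an event of conditional probability at most $2e^{-s}$, there are $\lambda_I\in[0,3]$ such that the weights
\[
\widetilde w_J=\frac{\lambda_Ip_Jw_I}{L\,q(J,Q_J)}\le Ap_Jw_I
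\]
on the admissible children of these $I$, with $\widetilde w_J=0$ elsewhere, satisfy
\[
\Big|\sum_J\widetilde w_Jf(Q_J)-\int f\,d\mu_j\Big|\le C\big(\sqrt j\,L^{(\gamma/2-\alpha')j}+L^{-2(\alpha'-\kappa')j}\big)\qquad(f\in\mathcal H_j).
\]
Round each $\widetilde w_J$ down to a multiple of $L^{-4j}$. This adds at most $L^{2-2j}$ to the error. By \eqref{eq:par}, the total error is at most $L^{-\beta j}$ when $j_0$ is large. So (W1) and (W2) have a solution, and \eqref{eq:fail} is proved.

\medskip\noindent\emph{Step 4: the construction does not fail for $\phi$.}
Let $\mathbf m=(j_0,m^{j_0},\dots,m^j)$. Whether the construction fails at $j$ can be computed from $\mathbf m$, the cells $Q_I$, and the list of calm intervals. The numbers $q(J,Q)$ and $\lambda_I$ are not needed for this; they served only to show that the search succeeds.

Let $G_{\mathbf m}$ be the set of paths $x$ for which the construction fails at $j$ and no boundary case occurs. The last condition means that $x(a_I)\notin L^{-i}\Z$ and $|x(b_I)-x(a_I)|\ne L^{-i}$ for all $I\in T_i$ with $j_0\le i\le j$. We make this definition for arbitrary rational data $\mathbf m$, putting $G_{\mathbf m}=\emptyset$ if Step 1 cannot be carried out. The family is uniformly effectively open, because $G_{\mathbf m}$ is a computably enumerable union of sets defined by finitely many strict rational linear inequalities in values of $x$.

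For the data which come from $\theta$, the inequality $\kappa(\theta)<\kappa'$ gives
\[
K(\mathbf m)\le\sum_{i\le j}K_{2\ell i}(\theta)+O(j)=o\big(L^{2\kappa'j}\big),
\]
uniformly in $j_0\le j$. Compare this with \eqref{eq:fail}. If $j_0$ is large enough, Lemma \ref{lem:test} shows that $\phi\notin G_{\mathbf m}$ for every $j\ge j_0$. By \eqref{eq:irr}, no boundary case occurs for $\phi$. So the construction never fails for $x=\phi$.

The resulting measures satisfy (a) and (c). Each $I\in T_j$ has positive $\theta$-mass, so $a_I$ is within $2L^{-2j}$ of $E$. The cell $Q_I$ contains $\phi(a_I)$ and has length $L^{-j}$. Since $\phi$ is uniformly continuous, (b) follows. \qed

\begin{thebibliography}{99}

\bibitem{ABS} K.~Allen, L.~Bienvenu and T.~Slaman, On zeros of Martin-L\"of random Brownian motion, \emph{J. Log. Anal.} 6 (2014).

\bibitem{AP} E.~A. Asarin and A.~V. Pokrovskii, Use of the Kolmogorov complexity in analyzing control system dynamics, \emph{Automat. Remote Control} 47 (1986), 21--28.

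\bibitem{Ba} J.~M. Barzdin, Complexity of programs to determine whether natural numbers not greater than $n$ belong to a recursively enumerable set, \emph{Soviet Math. Dokl.} 9 (1968), 1251--1254.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{EPS} F.~Ekstr\"om, T.~Persson and J.~Schmeling, On the Fourier dimension and a modification, \emph{J. Fractal Geom.} 2 (2015), 309--337.

\bibitem{Fo1} W.~L. Fouch\'e, Arithmetical representations of Brownian motion I, \emph{J. Symbolic Logic} 65 (2000), 421--442.

\bibitem{Fo2} W.~L. Fouch\'e, The descriptive complexity of Brownian motion, \emph{Adv. Math.} 155 (2000), 317--343.

\bibitem{Fo3} W.~L. Fouch\'e, Dynamics of a generic Brownian motion: recursive aspects, \emph{Theoret. Comput. Sci.} 394 (2008), 175--186.

\bibitem{FM} W.~L. Fouch\'e and S.~Mukeru, On local times of Martin-L\"of random Brownian motion, arXiv:2208.01877 (2022).

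\bibitem{FMD} W.~L. Fouch\'e, S.~Mukeru and G.~Davie, Fourier spectra of measures associated with algorithmically random Brownian motion, \emph{Log. Methods Comput. Sci.} 10(3:20) (2014), 1--24.

\bibitem{FS} J.~M. Fraser and T.~Sahlsten, On the Fourier analytic structure of the Brownian graph, \emph{Anal. PDE} 11 (2018), 115--132.

\bibitem{HR} M.~Hoyrup and C.~Rojas, Computability of probability measures and Martin-L\"of randomness over metric spaces, \emph{Inform. and Comput.} 207 (2009), 830--847.

\bibitem{Ka} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{KL} A.~S. Kechris and A.~Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, Cambridge University Press, 1987.

\bibitem{LP} I.~\L aba and M.~Pramanik, Arithmetic progressions in sets of fractional dimension, \emph{Geom. Funct. Anal.} 19 (2009), 429--456.

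\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LRS} T.~Liang, A.~Rakhlin and K.~Sridharan, Learning with square loss: localization through offset Rademacher complexity, \emph{Proc. Conference on Learning Theory}, 2015.

\bibitem{MV} A.~Marcone and M.~Valenti, Effective aspects of Hausdorff and Fourier dimension, arXiv:2108.06941 (2021).

\bibitem{MP} P.~M\"orters and Y.~Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{Re} J.~Reimann, Effectively closed sets of measures and randomness, \emph{Ann. Pure Appl. Logic} 156 (2008), 170--182.

\bibitem{Sa} R.~Salem, On singular monotonic functions whose spectrum has a given Hausdorff dimension, \emph{Ark. Mat.} 1 (1951), 353--365.

\bibitem{SS} P.~Shmerkin and V.~Suomala, Spatially independent martingales, intersections, and applications, \emph{Mem. Amer. Math. Soc.} 251 (2018), no.~1195.

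\bibitem{SCV} J.~Steinhardt, M.~Charikar and G.~Valiant, Resilience: a criterion for learning in the presence of arbitrary outliers, \emph{Proc. Innovations in Theoretical Computer Science}, 2018.

\end{thebibliography}

\end{document}
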